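\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\dl}{d\log}
\newcommand{\ii}{\sqrt{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Fractional strings and weight multiplicities]
{$Q$-System, Fractional Strings, and Weight Multiplicities:\\
A Cancellation-Free Formula}
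\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weight multiplicities of tensor products of
Kirillov-Reshetikhin modules of $U_q(X_n^{(1)})$.
Kuniba and Nakanishi expressed them as sums of integers of both signs,
indexed by the string patterns of the Bethe equation at $q=0$.
We give a formula without signs, valid for every $X_n$, every such
tensor product, and every dominant weight.
The sum runs over patterns with nonnegative vacancy numbers,
in which the numbers of strings may be fractional.
Each term is the Kuniba-Nakanishi number multiplied by explicit factors
built from numbers of dominant weights of affine Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The string hypothesis for the Bethe equation leads to two formulae for
a tensor product of Kirillov-Reshetikhin (KR) modules.
The first comes from the $XXX$-type spin chain and gives the multiplicities
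of the irreducible components \cite{KR}.
The works \cite{HKOTY,Na,He} proved it in a form which includes string
patterns with negative vacancy numbers, and hence terms of both signs.
Di Francesco and Kedem \cite{DK1} then proved that these patterns can be
discarded. This is the ``$M=N$'' theorem.

The second comes from the $XXZ$-type spin chain at $q=0$ and gives the
weight multiplicities. It is due to Kuniba and Nakanishi \cite{KN1,KN2},
and it is unconditional by \cite{Na,He}.
For $A_1$ and spin $1/2$, its terms at a dominant weight count the states of
the periodic box-ball system \cite{KTT}; see \cite{KT} for higher rank.
In general, however, it also has terms of both signs, and here discarding
the patterns with negative vacancy numbers gives a wrong answer.

In this paper we find and prove the counterpart of the $M=N$ theorem for
the second formula. No condition is imposed on the Lie type or on the
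KR modules. We first fix the notation and recall the known results.

\subsection{KR modules and the $Q$-system}

Let $X_n$ be a complex simple Lie algebra with simple roots $\alpha_a$,
fundamental weights $\Lambda_a$ ($a\in I=\{1,\dots,n\}$), and Weyl group $\cW$.
Long roots have $(\alpha|\alpha)=2$. We put
$t_a=2/(\alpha_a|\alpha_a)$, $C_{ab}=t_a(\alpha_a|\alpha_b)$,
$x_a=e^{\Lambda_a}$, and $y_a=e^{-\alpha_a}$.
An index $j=(a,m)\in I\times\bZ$ has {\em color\/} $a$ and {\em time\/}
$\tau(j)=m/t_a$. We write $j^\pm=(a,m\pm1)$ and $H=I\times\bZ_{\geq1}$.
For variables $Q_j$, set
\begin{align}
M_j&=\prod_k Q_k^{G_{jk}}
:=\prod_{b\neq a}\ \prod_{r=0}^{-C_{ab}-1}Q_{(b,\lfloor(t_bm+r)/t_a\rfloor)},
\label{eq:M}\\
F_j&=Q_j^2-Q_{j^-}Q_{j^+}-M_j .
\end{align}
The equations $F_j=0$ form the {\em $Q$-system}.

For $j=(a,m)\in H$, let $W_j$ be a KR module of $U_q(X_n^{(1)})$ with
highest weight $m\Lambda_a$, and let $Q_j(x)$ be its $X_n$-character.
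Put $Q_{(a,0)}(x)=1$.
Then $Q_j(x)$ is $\cW$-invariant, and $\tQ_j=x_a^{-m}Q_j(x)$ is a polynomial
in $y$ with constant term $1$.

\begin{thm}\label{thm:known}
(i) {\rm (\cite{Na,He})}
The characters $Q_j(x)$ satisfy $F_j=0$ for $j\in H$, and
$c_a=\lim_{m\to\infty}\tQ_{(a,m)}$ exists in $\bC[[y]]$.
\par
(ii) {\rm (\cite{Ne} with \cite{HJ})}
$c_a=\prod_{\alpha>0}(1-e^{-\alpha})^{-(\alpha|t_a\Lambda_a)}$.
\end{thm}

Part (ii) was conjectured in \cite{MY}, and most cases were known
earlier; see \cite{L3}.

\subsection{Formal completeness of the $XXZ$-type Bethe vectors}

Fix a finitely supported $\nu:H\to\bZ_{\geq0}$, and let
$W^\nu=\bigotimes_jW_j^{\otimes\nu_j}$.
A {\em pattern\/} is a finitely supported function $N:H\to\bQ_{\geq0}$.
Its {\em weight\/} is
$\sum_{(a,m)}m(\nu_{(a,m)}\Lambda_a-N_{(a,m)}\alpha_a)$.
For $j=(a,m)$ and $k=(b,r)$, put
\begin{alignat*}{2}
\gamma_j&=\sum_i\min(m,i)\nu_{(a,i)},&\qquad
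E_j&=\sum_i\min(m,i)N_{(a,i)},\\
A_{jk}&=(\alpha_a|\alpha_b)\min(t_bm,t_ar),&
P_j&=\gamma_j-\sum_kA_{jk}N_k .
\end{alignat*}
The $P_j$ are the {\em vacancy numbers}. For an integral pattern, let
\begin{equation}\label{eq:R}
R(\nu,N)=\det_{j,k}\bigl(\delta_{jk}P_j+A_{jk}N_k\bigr)
\prod_j\frac1{N_j}\binom{P_j+N_j-1}{N_j-1},
\end{equation}
where $j$ and $k$ run over the support of $N$.

\begin{thm}[\cite{KN2} with \cite{Na,He}]\label{thm:KN}
The weight multiplicity $\dim W^\nu_\lambda$ is the sum of $R(\nu,N)$ over
all the integral patterns of weight $\lambda$.
\end{thm}

\subsection{The cancellation-free formula}

\begin{defn}
A pattern $N$ is {\em admissible\/} if $P_j\geq0$ for all $j\in H$, and
$E_j\in\bZ$ whenever $P_j+N_j>0$.
Its {\em flat set\/} is $\{\,j\in H\mid P_j=N_j=0\,\}$.
\end{defn}

We show in Section \ref{sec:box} that the flat set splits canonically into
{\em boxes}
\begin{equation}\label{eq:box}
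B=\{\,(a,m)\mid a\in L,\ \tau_1<m/t_a<\tau_2\,\}.
\end{equation}
Here $L$ is a connected Dynkin subdiagram, $\tau_2$ may be infinite, and for
$a\in L$ we have $t_a\tau_1,t_a\tau_2\in\bZ_{\geq0}\cup\{\infty\}$ and
$\ell_a:=t_a(\tau_2-\tau_1)\geq2$.
The boxes are obtained by cutting the flat set into maximal runs of
consecutive indices of one color, and joining the runs of adjacent colors
which have the same $(\tau_1,\tau_2)$.

Let $B$ be a finite box. Its {\em level\/} is $\ell=\min_{a\in L}\ell_a$.
For $a\in L$, the function $m\mapsto E_{(a,m)}$ has a constant slope $n_a$
between the times $\tau_1$ and $\tau_2$.
The {\em slope\/} $\beta=\sum_{a\in L}n_a\alpha_a^\vee$ of $B$ lies in the
coweight lattice $\sP_L^\vee$ of $L$.
The quotient of $\sP_L^\vee$ by the coroot lattice $\sQ_L^\vee$ acts on the
extended Dynkin diagram of $L$ in the standard way.
Let $V_L(\ell,\beta)$ be the number of level $\ell$ dominant weights of the
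untwisted affine Lie algebra of type $L$ (modulo the null root) which are
fixed by $\beta$. With $C_L=(C_{ab})_{a,b\in L}$, we define
\begin{equation}\label{eq:Rplus}
R^+(\nu,N)=R(\nu,N)\prod_{B}
\frac{V_L(\ell,\beta)}{\det C_L\,\prod_{a\in L}\ell_a},
\end{equation}
where $B$ runs over the finite boxes of the flat set.
The number $R(\nu,N)$ is still given by (\ref{eq:R}).
Indeed, if $N_j>0$, then either $P_j$ and $N_j$ are integers or $P_j=0$, and
in the latter case the binomial coefficient is $1$.

Our main result is the following.

\begin{thm}\label{thm:main}
For any $X_n$, any $\nu$, and any dominant integral weight $\lambda$,
\begin{equation}\label{eq:main}
\dim W^\nu_\lambda=\sum_N R^+(\nu,N),
\end{equation}
where $N$ runs over the admissible patterns of weight $\lambda$.
The sum is finite, and every term is a nonnegative integer.
\end{thm}

By $\cW$-invariance this gives all the weight multiplicities.
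An admissible pattern with no finite box is integral and has $R^+=R$.

\begin{exmp}
In these examples $\lambda=0$, and only the nonzero $N_j$ are listed.

(i) Let $X_n=A_1$ and $W^\nu=W_{(1,4)}$. Theorem \ref{thm:KN} reads $1=2-1$.
The only admissible pattern is $N_{(1,4)}=\frac12$, and
$R^+=8\cdot\frac1{2\cdot4}=1$.

(ii) Let $X_n=A_2$ and $W^\nu=W_{(1,2)}^{\otimes3}$. The multiplicity is $21$.
The admissible patterns are as follows; each has one finite box.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c|c}
N&R&L&(\tau_1,\tau_2)&V_L&R^+\\ \hline
N_{(1,2)}=2,\ N_{(2,2)}=1&12&\{1,2\}&(0,2)&6&6\\
N_{(1,1)}=N_{(1,3)}=1,\ N_{(2,1)}=N_{(2,3)}=\frac12&36&\{2\}&(1,3)&1&9\\
N_{(1,4)}=1,\ N_{(2,4)}=\frac12&48&\{2\}&(0,4)&1&6
\end{array}
\]
Restricting Theorem \ref{thm:KN} to nonnegative vacancy numbers would give $12$.

(iii) Let $X_n=G_2$ with $\alpha_1$ long, and let $W^\nu=W_{(1,1)}$, which has
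dimension $15$. The pattern $N_{(1,1)}=2$, $N_{(2,3)}=1$ gives
$3\cdot\frac46=2$. The pattern $N_{(1,2)}=1$, $N_{(2,6)}=\frac12$ gives
$12\cdot\frac1{12}=1$. The multiplicity is $3$.
\end{exmp}

\begin{rem}
Like Theorem \ref{thm:KN}, Theorem \ref{thm:main} is a statement about
characters. We do not prove that an individual term counts actual
Bethe vectors.
\end{rem}

The paper is organized as follows.
Section \ref{sec:box} contains the combinatorics of boxes.
In Section \ref{sec:cycle} we regard the $Q$-system as a system of polynomial
equations. It has extraneous components, on which the variables vanish on
boxes, and we remove them by inclusion and exclusion
(Proposition \ref{prop:cycle}).
In Section \ref{sec:proof} we obtain $\dim W^\nu_\lambda$ from a trace over
the remaining component and expand this trace by residues.
Two auxiliary statements on the $Q$-system are proved in the appendices.

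\section{Boxes and admissible patterns}\label{sec:box}

\subsection{The monomials $z_j$ and $v_j$}

Put
\[
z_j=Q_{j^-}Q_{j^+}/Q_j^2,\qquad v_j=M_j/Q_j^2,
\]
so that $F_j=Q_j^2(1-z_j-v_j)$.
For a monomial $u=\prod Q_k^{e_k}$ and a function $\phi$ on the indices, we
write $u[\phi]=\sum e_k\phi_k$.
For $k=(b,r)\in H$ and $b\in I$, define the functions
\[
\phi^k_{(a,m)}=\delta_{ab}\min(m,r),\qquad \psi^b_{(a,m)}=\delta_{ab}\,m .
\]
Choose positive integers $\kappa_a$ with $\sum_bC_{ab}\kappa_b>0$ for all $a$.
Given an integer $l\geq2$, put
$d_j=\kappa_a(\tau(j)+1)(l+1-\tau(j))$ if $0\leq\tau(j)\leq l$, and $d_j=0$
otherwise.

\begin{lem}\label{lem:zv}
(i) For $j=(a,m)\in H$ and $k\in H$,
\[
z_j[\phi^k]=-\delta_{jk},\quad v_j[\phi^k]=-A_{jk},\quad
z_j[\psi^b]=0,\quad v_j[\psi^b]=-mC_{ba}.
\]
The total degree of $v_j$ in the variables of color $b$ is $-C_{ab}$.
\par
(ii) $v_{i^-}v_{i^+}v_i^{-2}=z_i^{-2}\prod_kz_k^{G_{ki}}$.
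\par
(iii) If $0\leq\tau(j)<l$, then $z_j[d]<0$ and $v_j[d]<0$.
Let $S$ be a set of such indices, and choose
$u_j\in\{z_j,v_j,Q_j^{-2}\}$ for each $j\in S$.
Then the matrix of the exponents of $Q_k$ in $u_j^{-1}$ $(j,k\in S)$ has a
positive determinant, and its inverse has nonnegative entries.
\end{lem}

\begin{proof}
Parts (i) and (ii) are read off from (\ref{eq:M}) in the three cases
$t_a=t_b$, $t_a>t_b=1$, and $t_b>t_a=1$.
By (i), the factors of $M_j$ of a given color have mean time $\tau(j)$.
So the inequalities in (iii) follow from the concavity of $d$ in time.
The matrix in (iii) has nonpositive off-diagonal entries and sends the positive
vector $(d_k)_{k\in S}$ to a positive vector.
It is therefore a nonsingular $M$-matrix, and such a matrix has the stated
properties.
\end{proof}

For any pattern, (i) and (ii) give
\begin{gather}
N_j=-z_j[E],\qquad P_j=\gamma_j+v_j[E],\label{eq:NP}\\
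2(P_k+N_k)=\nu_k+P_{k^-}+P_{k^+}+\sum_jG_{jk}N_j,\label{eq:balance}
\end{gather}
where $E$ and $P$ vanish at time $0$.

\subsection{Closed sets}

For $l\in\{2,3,\dots,\infty\}$, let $H_l=\{\,j\mid0<\tau(j)<l\,\}$.
Let $\Phi\subset H_l$, and let $j\notin\Phi$ satisfy $0\leq\tau(j)<l$.
We call $j$ an {\em end\/} of $\Phi$ if $j^+$ or $j^-$ lies in $\Phi$, and a
{\em side\/} of $\Phi$ if $G_{jk}>0$ for some $k\in\Phi$.

\begin{defn}
The set $\Phi$ is {\em closed\/} if no index is both an end and a side.
In that case $\partial\Phi$ denotes the set of ends and sides, and
$\bar\Phi=\Phi\cup\partial\Phi$.
We put $u_j=v_j$ for an end and $u_j=z_j$ for a side.
\end{defn}

If $Q_k=0$ for all $k\in\Phi$, then $F_j=Q_j^2(1-u_j)$ for $j\in\partial\Phi$.

A box (\ref{eq:box}) with $\tau_2\leq l$ is called {\em bounded\/} if
$\tau_2<l$, and {\em unbounded\/} otherwise.
Its {\em rim\/} consists of the $(b,r)\notin B$ such that $b$ lies in $L$ or is
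adjacent to $L$, and
$\lfloor t_b\tau_1\rfloor\leq r\leq\lceil t_b\tau_2\rceil$.
The variables in $F_j$ ($j\in B$) belong to $B$ or its rim, and those in $u_j$
($j\in\partial B$) belong to its rim.

\begin{lem}\label{lem:closed}
A box is closed. A closed set $\Phi$ is canonically a disjoint union of boxes
whose rims do not meet $\Phi$. A subset of $\Phi$ is closed if and only if its
intersection with each of these boxes is closed.
\end{lem}

\begin{proof}
Cut a given set into maximal runs $(b,r_1+1),\dots,(b,r_2-1)$, and attach to
each run the open interval $(r_1/t_b,r_2/t_b)$.
Let the color of $j$ be adjacent to $b$.
By (\ref{eq:M}), $M_j$ contains a variable of the run if and only if $\tau(j)$
lies in this interval.
Hence the set is closed if and only if the intervals of any two runs of
adjacent colors are equal or disjoint. All the assertions follow.
\end{proof}

\subsection{Admissible patterns}

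\begin{lem}\label{lem:adm}
Let $N$ be admissible, with flat set $\Phi$.
\par
(i) The set $\Phi$ is closed. We have $P_j=0$ at its ends, $N_j=0$ at its sides,
and $P_j,N_j\in\bZ$ outside $\bar\Phi$.
\par
(ii) The slope of a bounded box of $\Phi$ lies in $\sP_L^\vee$.
On an unbounded box, $E$ is integral.
\par
(iii) There are finitely many admissible patterns of a given weight.
\end{lem}

\begin{proof}
Part (i) follows from (\ref{eq:balance}) for $k\in\Phi$, and from (\ref{eq:NP}).
On a box and its rim, $E$ is affine in $m$ for each color $b$, with some slope
$n_b$. Since $E$ is integral on the rim, $n_b\in\bZ$ for $b\notin L$.
For the lower end $j=(a,t_a\tau_1)$ we get
\[
0=P_{j^+}-P_j\equiv-\sum_{b\in L}C_{ba}n_b
=-\langle\alpha_a,\beta\rangle\mod\bZ .
\]
On an unbounded box the slopes vanish, because $E$ is bounded. This proves (ii).
By (ii) the denominators of $E$, and hence of $N$, are bounded in terms of $X_n$.
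The weight fixes $\sum_mmN_{(a,m)}$, so (iii) follows.
\end{proof}

For an admissible $N$, expanding the determinant in (\ref{eq:R}) gives
\begin{equation}\label{eq:RJ}
R(\nu,N)=\sum_Jb_J\det_{j,k\in J}A_{jk},
\end{equation}
where $J$ runs over the sets such that
\begin{equation}\label{eq:J}
\{\,j\mid P_j=0<N_j\,\}\subset J\subset\{\,j\mid N_j>0\,\},
\end{equation}
and
\[
b_J=\prod_{j\in J}\binom{P_j+N_j-1}{P_j}
\prod_{j\notin J}\binom{P_j+N_j-1}{N_j}.
\]
Each $b_J$ is a positive integer. The matrix
$A_{jk}=t_at_b(\alpha_a|\alpha_b)\min(\tau(j),\tau(k))$ is positive definite.
Hence $R(\nu,N)>0$ and $R^+(\nu,N)\geq0$.

\section{The $Q$-system on a box}\label{sec:cycle}

In this section $l$ is finite.
We use proper intersections of cycles on smooth varieties \cite{F}, and write
$[F]$ for the divisor of a function $F$.

\subsection{The main component}

For a box $B$, let $\bA_B$ be the variety with coordinates
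\[
Q_j\in\bC\ \ (j\in B),\qquad
Q_j\in\bC^\times\ \ (j\text{ in the rim}),\qquad
s_j\in\bC\ \ (j\in\partial B).
\]
For an end $j$, the coordinate $s_j$ stands for the one of $Q_{j^\pm}$ whose
index is not in $B$. For a side $j$, it stands for the product of the factors
of $M_j$ whose colors are not in $L$.
In this way the $F_j$ ($j\in\bar B$) are functions on $\bA_B$.

We call the coordinates other than $Q_j$ ($j\in\bar B$) the {\em parameters}.
Give the parameters degree $0$, and give $Q_j$ degree $d_j$ for $j\in\bar B$.
By Lemma \ref{lem:zv} (iii),
\begin{equation}\label{eq:lead}
F_j=Q_j^2+(\text{terms of lower degree}).
\end{equation}

Let $\cC_B$ be the closure in $\bA_B$ of the set of solutions of $F_j=0$
($j\in\bar B$) with $Q_j\neq0$ for all $j\in B$.
Let $X_B$ be the variety of {\em initial data}. Its coordinates are
\begin{itemize}
\item[(a)] $s_j$, $Q_j$, $Q_{j^+}$ for the lower ends $j$, subject to $F_j=0$;
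\item[(b)] the first two rim variables of each color $b\notin L$ adjacent to $L$;
\item[(c)] $s_j$ for the sides $j$.
\end{itemize}
Solving the other equations $F_j=0$ for $Q_{j^+}$, in the order of $\tau(j)$,
expresses all the coordinates of $\bA_B$ as rational functions on $X_B$.

\begin{lem}\label{lem:laurent}
The variety $X_B$ is smooth and irreducible.
Each of these rational functions is regular on the open set where the
previously obtained variables of colors outside $L$ are nonzero.
Consequently $\cC_B$ is the graph of these functions over the open subset of
$X_B$ where no rim variable vanishes.
\end{lem}

This is a variant of the Laurent phenomenon \cite{FZ,DK2}, with free
coefficients $s_j$. We prove it in Appendix \ref{sec:laurent}.

\subsection{Inclusion and exclusion}

Let $\Psi\subset B$ and $S\subset\bar B\setminus\Psi$.
Suppose that for each $j\in S$ a monomial $u_j\in\{z_j,v_j\}$ is given which
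involves only coordinates $Q_k$ with $k\notin\Psi$.
Let $Y(\Psi,S)\subset\bA_B$ be the closure of the set where $Q_k=0$ exactly for
$k\in\Psi$, and $u_j=1$ for $j\in S$. We call this set the {\em open part\/}
of $Y(\Psi,S)$.

\begin{lem}\label{lem:toric}
(i) On $Y(\Psi,S)$, each $Q_j$ $(j\in S)$ satisfies $Q_j^K=w$ for some $K\geq1$,
where $w$ is a monomial with nonnegative exponents in the $Q_k$
$(k\notin\Psi\cup S)$, of degree at most $Kd_j$.
\par
(ii) Let $\Psi=\Psi_1\sqcup\Psi_2$ and $S=S_0\sqcup S_1\sqcup S_2$.
Suppose that the $u_j$ $(j\in S_1)$ contain no $Q_k$ $(k\in S_2)$, and vice versa.
Then, on the set where $Q_j\neq0$ for all $j\in S_0$,
\[
[Y(\Psi,S)]=[Y(\Psi_1,S_1)]\cdot[Y(\Psi_2,S_2)]\cdot
\prod_{j\in S_0}[Q_j^2(1-u_j)].
\]
\end{lem}

\begin{proof}
Part (i) follows by solving the equations $u_j=1$ with Lemma \ref{lem:zv} (iii).
In (ii), the intersection satisfies $Q_j^2(1-u_j)=0$ for all $j\in S$, and these
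equations have leading terms $Q_j^2$. So it is finite over the space of the
coordinates other than $Q_k$ ($k\in\Psi\cup S$).
By dimension, each of its components dominates that space.
By (i) for the first two factors, each component then meets the open part of
$Y(\Psi,S)$. There the intersection is transversal by Lemma \ref{lem:zv} (iii).
\end{proof}

Let $T_B$ be the group of rim values satisfying $u_j=1$ for $j\in\partial B$.
It need not be connected.
Suppose that a locally constant function $\omega_B:T_B\to\bZ$ is given for every
box $B$. For a closed set $\Psi\subset B$, let $\omega_\Psi$ be the product of
the $\omega_{B'}$ over the boxes $B'$ of $\Psi$.
It is locally constant on the open part of $Y(\Psi,\partial\Psi)$, so it
assigns a multiplicity to each component. We define the cycle
\begin{equation}
\cI_B(\Psi)=[\,\omega_\Psi Y(\Psi,\partial\Psi)\,]\cdot
\prod_{j\in\bar B\setminus\bar\Psi}[F_j].
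\end{equation}
Its support lies in
\[
\cV_B=\{\,Q_jF_j=0\ \text{for all}\ j\in\bar B\,\}.
\]
By (\ref{eq:lead}), $\cV_B$ is finite over the parameter space, and so it has
pure codimension $|\bar B|$. Hence the intersection is proper, and $\cI_B(\Psi)$
is a linear combination of components of $\cV_B$.

\begin{prop}\label{prop:cycle}
The functions $\omega_B$ can be chosen so that, for every box $B$,
\begin{equation}\label{eq:cycle}
[\cC_B]=\sum_{\Psi\subset B\ \mathrm{closed}}\cI_B(\Psi).
\end{equation}
\end{prop}

\begin{proof}
We use induction on $|B|$.
Let $Z$ be a component of $\cV_B$, let $p$ be a general point of $Z$, and let
$\Phi=\{\,j\in B\mid Q_j(p)=0\,\}$.
The equations $F_j(p)=0$ for $j\notin\Phi$ show that $\Phi$ is closed.
Only the sets $\Psi\subset\Phi$ contribute near $p$.

If $\Phi=\emptyset$, then $Z=\cC_B$. The equations are transversal at $p$,
since they can be solved successively, so the coefficient of $Z$ is $1$.
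The components with $\Phi=B$ are those of $T_B\times\bC^{\partial B}$.
The function $\omega_B$ occurs only in the term $\cI_B(B)$, and we choose it to
cancel these components.
It remains to show that $Z$ has coefficient $0$ when $\emptyset\neq\Phi\neq B$.

Let $B'$ be a box of $\Phi$ with the largest $\tau_2$.
Near $p$ there is an evident map $\pi:\bA_B\to\bA_{B'}$ which preserves the
$F_j$ ($j\in\bar B'$).

{\em Step 1. The sum vanishes near $p$ unless $\pi(p)\in\cC_{B'}$.}
By Lemma \ref{lem:closed}, a closed set $\Psi\subset\Phi$ is the union of two
independently chosen closed sets $\Psi_1\subset B'$ and
$\Psi_2\subset\Phi\setminus B'$.
Put $S_i=\partial\Psi_i\cap\Phi$ for $i=1,2$, and
$S_0=\partial\Psi\setminus\Phi$.

The $u_j$ ($j\in S_0$) are regular at $p$ and equal to $1$ there.
So a point of the open part of $Y(\Psi_i,S_i)$ near $p$ can be moved into the
open part of $Y(\Psi_i,\partial\Psi_i)$ by multiplying the $Q_j$
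($j\in\partial\Psi_i$) by a unique family of numbers close to $1$.
This extends $\omega_{\Psi_i}$ to a multiplicity on each analytic branch of
$Y(\Psi_i,S_i)$ at $p$. By Lemma \ref{lem:toric} (ii), we have near $p$
\[
\cI_B(\Psi)=[\omega_{\Psi_1}Y(\Psi_1,S_1)]\cdot[\omega_{\Psi_2}Y(\Psi_2,S_2)]
\cdot\prod_{j\in\bar B\setminus(\Psi\cup S_1\cup S_2)}[F_j].
\]
By the same formula for $B'$, the first factor and the factors with
$j\in\bar B'$ multiply to $\pi^*\cI_{B'}(\Psi_1)$.
The other factors do not depend on $\Psi_1$.
Sum over $\Psi_1$ and use the induction hypothesis.
The result has the factor $\pi^*[\cC_{B'}]$, which proves Step 1.

{\em Step 2. For general $p$, we have $\pi(p)\notin\cC_{B'}$.}
Let $a$ be a color of $B'$. Put $\theta=Q_{(a,t_a\tau_2+1)}$ if $B'$ is bounded,
and $\theta=Q_{(a,t_al)}$ otherwise.
This is a coordinate on both $\bA_B$ and $\bA_{B'}$.
In the $F_k$ with $k\in\bar B\setminus\Phi$ and $\tau(k)\leq\tau_2$, it occurs
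only multiplied by a variable indexed by $\Phi$.

Change $\theta$ slightly, and solve the equations $F_k=0$ with $\tau(k)>\tau_2$
successively for $Q_{k^+}$.
This is possible because $Q_{k^-}\neq0$, by the maximality of $\tau_2$.
We obtain a curve in $\cV_B$ through $p$. It lies in $Z$, because $p$ is general.
Along this curve $\theta$ is the only coordinate of $\bA_{B'}$ that changes.
On $\cC_{B'}$, however, $\theta$ is a function of the other coordinates by
Lemma \ref{lem:laurent}. This proves Step 2.
\end{proof}

\subsection{Fibers}

Let $p\in T_B$. Set all $s_j=0$, and give the other parameters their values
at $p$. The equations $F_j=0$ ($j\in\partial B$) become $u_j=1$, and $p$ is a
simple solution of them.
Each cycle in (\ref{eq:cycle}) then restricts to a $0$-cycle.
We call the part of it with rim values $p$ the {\em fiber at $p$}.

Let $Y_p(\Psi)$ be the slice of $Y(\Psi,\partial\Psi\cap B)$ with rim values $p$
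and $s=0$. Its open part is dense in it, because all such slices are translates
of one another under a torus action.
By Lemma \ref{lem:toric} (ii), the fiber of $\cI_B(\Psi)$ is cut out on
$\omega_\Psi Y_p(\Psi)$ by the $F_j$ with $j\in B\setminus\bar\Psi$.

\begin{lem}\label{lem:res}
For a polynomial $f$ and large $\varrho$, the sum of $f$ over the fiber of
$\cI_B(\Psi)$ at $p$ equals
\begin{equation}\label{eq:res}
\int\omega_\Psi f\bigwedge_{j\in B\setminus\bar\Psi}\frac{\dl F_j}{2\pi\ii}.
\end{equation}
The integral is taken over the subset of $Y_p(\Psi)$ where $|Q_j|=\varrho^{d_j}$
for $j\in B\setminus\bar\Psi$. On this subset $|z_j|+|v_j|<1$ for these $j$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:toric} (i), each component of $Y_p(\Psi)$ is finitely covered
by an affine space with coordinates $Q_j^{1/K}$ ($j\in B\setminus\bar\Psi$), and
(\ref{eq:lead}) remains true on this space.
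Apply the multidimensional logarithmic residue formula \cite{AY} on a large
polydisc.
\end{proof}

Let $n_B(p)$ be the degree of the fiber of $\cC_B$ at $p$.
For $f=1$, the integral (\ref{eq:res}) is unchanged when $F_j$ is replaced by
$Q_j^2-1$. So Proposition \ref{prop:cycle} gives
\begin{equation}\label{eq:n}
n_B(p)=\sum_{\Psi\subset B\ \mathrm{closed}}\
\sum_{\substack{Q\in Y_p(\Psi)\\ Q_j^2=1\ (j\in B\setminus\bar\Psi)}}
\omega_\Psi(Q).
\end{equation}

We now compute $n_B$ directly.
The characters $Q_{(a,1)}(x)$ freely generate the ring of $\cW$-invariant
Laurent polynomials. Grade this ring by the heights of their highest weights.
Then $Q_{(a,m)}(x)$ is a polynomial in them with leading term $Q_{(a,1)}^m$.
Let $\varpi_a=t_a\Lambda_a$ be the fundamental coweights.
Let $\sP_\ell$ be the set of dominant integral weights of $X_n$ of level at
most $\ell$.

\begin{prop}\label{prop:verlinde}
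Let $\ell\geq1$, and let $\zeta$ be a character of $\sP^\vee/\sQ^\vee$.
The equations
\[
Q_{(a,t_a\ell)}(x)=\zeta(\varpi_a),\qquad Q_{(a,t_a\ell+1)}(x)=0
\qquad(a\in I)
\]
in the unknowns $Q_{(a,1)}(x)$ define a reduced finite scheme.
Its points correspond to the $\mu\in\sP_\ell$ such that
$\zeta(\beta)=e^{2\pi\ii\langle\mu,\beta\rangle}$ for all $\beta\in\sP^\vee$.
\end{prop}

For the classical types, KR characters at these points were studied by
Lee \cite{L1}. We prove the statement that we need in
Appendix \ref{sec:verlinde}.

We also use two standard facts \cite[Chapter 14]{DMS}.
The diagram automorphism attached to $\beta$ changes $\mu\in\sP_\ell$ by
$\ell\beta$ modulo the root lattice.
The modular $S$-matrix conjugates its permutation matrix to the diagonal matrix
with entries $e^{-2\pi\ii\langle\mu,\beta\rangle}$.
For a bounded box and $\beta=\sum_{a\in L}n_a\alpha_a^\vee\in\sP_L^\vee$,
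these facts for type $L$ give
\begin{equation}\label{eq:V}
V_L(\ell,\beta)=\sum_{\mu\in\sP_\ell}e^{-2\pi\ii\langle\mu,\beta\rangle},
\qquad
V_L(\ell,\beta)\neq0\ \Longrightarrow\ \ell_an_a\in\bZ\ \ (a\in L).
\end{equation}

Suppose that $V_L(\ell,\beta)\neq0$. Let $e=e_{B,\beta}$ be the function equal to
$n_a(m-t_a\tau_1)$ at $(a,m)\in B$, and to $0$ outside $B$.
By Lemma \ref{lem:zv} (ii) we may define
\begin{equation}\label{eq:chi}
\chi_{B,\beta}:=\prod_{j\ \mathrm{end}}v_j^{z_j[e]}
\prod_{j\ \mathrm{side}}z_j^{-v_j[e]}
=\prod_{j\in B}z_j^{v_j[e]}v_j^{-z_j[e]}.
\end{equation}
For $j=(a,m)\in B$, we have $z_j[e]\in\bZ$ and
$v_j[e]\equiv-(m-t_a\tau_1)\langle\alpha_a,\beta\rangle\equiv0$ modulo $\bZ$,
by (\ref{eq:V}).
So $\chi_{B,\beta}$ is a Laurent monomial by the second expression.
It involves only rim variables by the first.

\begin{prop}\label{prop:n}
If $B$ is unbounded, then $n_B(p)=\prod_{a\in L}\ell_a$.
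If $B$ is bounded, then
\[
n_B(p)=\frac1{\det C_L}\sum_\beta V_L(\ell,\beta)\,\chi_{B,\beta}(p),
\]
where $\beta$ runs over representatives of the classes in
$\sP_L^\vee/\sQ_L^\vee$ with $V_L(\ell,\beta)\neq0$.
\end{prop}

\begin{proof}
The values of $p$ of a color $b\notin L$ form a geometric progression, with some
ratio $r_b$. Choose $r_a$ ($a\in L$) such that $\prod_br_b^{C_{ba}}=1$ for all
$a\in L$. Let $Q^\circ$ agree with $p$ at the lower ends and in the colors
outside $L$, and be geometric with ratio $r_a$ in each color $a\in L$.
By Lemma \ref{lem:zv} (i), $Q^\circ$ has $z_j=v_j=1$ on $B$ and at its ends.

By Lemma \ref{lem:laurent}, on the fiber of $\cC_B$ the ratios $Q_j/Q_j^\circ$
are the KR characters of type $L$, with the time counted from $\tau_1$.
Let $\zeta_a$ be the value of $p/Q^\circ$ at $(a,t_a\tau_2)$.
If $B$ is unbounded, the fiber is given by $Q_{(a,\ell_a)}(x)=\zeta_a$
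($a\in L$), and it has degree $\prod\ell_a$.

If $B$ is bounded, then $\prod_{b\in L}\zeta_b^{C_{ab}}=1$ for $a\in L$.
So $\varpi_a\mapsto\zeta_a$ is a character $\zeta$ of $\sP_L^\vee/\sQ_L^\vee$, and
the fiber is the scheme of Proposition \ref{prop:verlinde} for type $L$.
By (\ref{eq:V}), its degree is
$(\det C_L)^{-1}\sum_\beta V_L(\ell,\beta)\zeta(\beta)$.

It remains to identify $\zeta(\beta)$.
The second expression in (\ref{eq:chi}) gives $\chi_{B,\beta}(Q^\circ)=1$.
At the upper end $j$ of color $a$ we have $z_j[e]=n_a(\ell_a-1)$.
So the first expression gives
\[
\chi_{B,\beta}(p)=\prod_{b\in L}\zeta_b^{-\sum_an_a(\ell_a-1)C_{ab}}
=\prod_{b\in L}\zeta_b^{\langle\alpha_b,\beta\rangle}=\zeta(\beta).
\qedhere
\]
\end{proof}

\section{Weight multiplicities}\label{sec:proof}

Fix $\nu$ and a dominant integral weight $\lambda=\sum\lambda_a\Lambda_a$.
Let $l$ be large, and put $\Delta_l=\prod_{a\in I}t_al$.

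\subsection{A trace formula}

We apply Section \ref{sec:cycle} to the unbounded box $H_l$, with the rim values
$Q_{(a,0)}=1$ and $Q_{(a,t_al)}=\eta_a$. Let
\[
f=\prod_jQ_j^{\nu_j}\prod_a\bigl(Q_{(a,t_al-1)}/\eta_a\bigr)^{\lambda_a}.
\]
Sum $f$ over the fiber of $\cC_{H_l}$, and let $\Theta_l$ be the mean of the
result over the torus $|\eta_a|=1$.

\begin{lem}\label{lem:trace}
$\Theta_l/\Delta_l=\dim W^\nu_\lambda+O(1/l)$.
\end{lem}

\begin{proof}
The fiber is given by $Q_{(a,t_al)}(x)=\eta_a$.
These equations define a finite flat map $\bC^n\to\bC^n$ of degree $\Delta_l$.
So the sum of $f$ is a Laurent polynomial in $\eta$, and $\Theta_l$ is its
constant term.

Where all the $y_a$ are small, $\xi_a=x_a\tQ_{(a,t_al)}^{1/(t_al)}$ are
coordinates, and $\eta_a=\xi_a^{t_al}$. This accounts for all the $\Delta_l$
points of the fiber. Changing variables, we see that $\Theta_l$ is the constant
term in $x$ of
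\[
e^{-\lambda}\prod_jQ_j(x)^{\nu_j}
\prod_a\biggl(\frac{\tQ_{(a,t_al-1)}}{\tQ_{(a,t_al)}}\biggr)^{\lambda_a}
\det_{a,b}\biggl(t_al\,\delta_{ab}
+x_b\frac{\partial\log\tQ_{(a,t_al)}}{\partial x_b}\biggr),
\]
expanded in powers of $y$.
Only the terms up to a fixed degree in $y$ matter.
So for large $l$ both $\tQ$'s may be replaced by the limit $c_a$, and the claim
follows.
\end{proof}

\subsection{Expansion in patterns}

For rational numbers $P_j,N_j$ ($j\in H_l$), consider the identity
\begin{equation}\label{eq:mono}
f\prod_{j\in H_l}z_j^{P_j}v_j^{N_j}=1
\end{equation}
of formal monomials in the $Q_k$ ($k\in H_l$) and $\eta$.
Evaluate it on the functions $\phi^k$ ($k\in H_l$) and $\psi^b$, which form a
basis of the functions on these variables.
By Lemma \ref{lem:zv} (i), it says precisely that $N$ has weight $\lambda$ and
that the $P_j$ are its vacancy numbers.

Suppose that (\ref{eq:mono}) holds with all $P_j,N_j\geq0$, and let
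$\Phi=\{\,j\in H_l\mid P_j=N_j=0\,\}$.
The exponents of the $Q_k$ ($k\in\Phi$) show that $f$ contains none of these
variables, that $P_j=0$ at the ends of $\Phi$, and that $N_j=0$ at its sides.
So $\Phi$ is closed.
Let $\cN_l$ be the set of such $N$ for which $P_j,N_j\in\bZ$ on
$H_l\setminus\bar\Phi$. For $N\in\cN_l$ we have the Laurent monomial
\begin{equation}\label{eq:g}
g=f\prod_{j\in H_l\setminus\bar\Phi}z_j^{P_j}v_j^{N_j}
=\prod_{j\in H_l\cap\partial\Phi}u_j^{-P_j-N_j}.
\end{equation}
For $J$ as in (\ref{eq:J}), let $\Gamma_J$ be the group of nonzero solutions
$(Q_j)_{j\in H_l\setminus\Phi}$ of
\begin{equation}\label{eq:Gamma}
v_j=1\quad(j\in J),\qquad z_j=1\quad(j\in H_l\setminus(\Phi\cup J)),
\end{equation}
with all $\eta_a=1$. It is finite by Lemma \ref{lem:zv} (iii).
Each of its points restricts to a point of $T_B$, for every box $B$ of $\Phi$.

\begin{prop}\label{prop:expand}
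With $B$ running over the boxes of $\Phi$,
\begin{equation}\label{eq:expand}
\Theta_l=\sum_{N\in\cN_l}\sum_Jb_J\sum_{p\in\Gamma_J}g(p)\prod_Bn_B(p).
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop:cycle} and Lemma \ref{lem:res}, $\Theta_l$ is the sum,
over the closed sets $\Psi\subset H_l$, of the means of the integrals
(\ref{eq:res}). We may assume that $f$ contains no variable of $\Psi$.
For $j\in H_l\setminus\bar\Psi$, insert the convergent expansion
\begin{multline*}
\dl F_j=\dl Q_j^2\\
-\sum_{(P,N)\in\bZ_{\geq0}^2\setminus\{0\}}z_j^Pv_j^N
\left\{\binom{P+N-1}{N}\dl z_j+\binom{P+N-1}{P}\dl v_j\right\}.
\end{multline*}
A term of the product selects integers $P_j,N_j\geq0$ and a monomial
$w_j\in\{Q_j^2,z_j^{-1},v_j^{-1}\}$ for each such $j$.
Here $w_j=Q_j^2$ exactly when $P_j=N_j=0$.

The integral of this term, including the mean over $\eta$, is taken over a
translate of the maximal compact subgroup of
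\[
\mathcal{G}=\{\,((Q_k)_{k\in H_l\setminus\Psi},\eta)\mid
u_j=1\ (j\in\partial\Psi)\,\},
\]
where all the coordinates lie in $\bC^\times$.
It vanishes unless the monomial $f\prod z_j^{P_j}v_j^{N_j}$ is locally constant
on $\mathcal{G}$.
This means that (\ref{eq:mono}) holds after we put $P_j=N_j=0$ on $\Psi$ and give
suitable rational exponents to the $u_j$ ($j\in H_l\cap\partial\Psi$).
These exponents are unique and nonnegative.
To see this, compare the exponents of the $Q_k$ ($k\in H_l\cap\partial\Psi$) and
apply Lemma \ref{lem:zv} (iii) to the transposed matrix.
Thus the term determines a pattern $N\in\cN_l$ with $\Phi\supset\Psi$.
If its coefficient is nonzero, it also determines a set $J$ as in (\ref{eq:J}),
namely the set of $j\notin\Phi$ at which $v_j$ is used, and the coefficient is
$b_J$.

For such a term, the integral is $b_J$ times the sum of $\omega_\Psi g$ over the
finite group
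\[
\mathcal{G}'=\{\,w_j=1\ (j\in H_l\setminus\bar\Psi),\ \eta=1\,\}
\subset\mathcal{G}.
\]
Indeed, $(w,\eta)$ is a finite covering map from $\mathcal{G}$ to a torus.
It preserves the orientation, since its logarithmic Jacobian is a ratio of two
of the determinants in Lemma \ref{lem:zv} (iii).

Conversely, fix $N\in\cN_l$, a set $J$, and a closed set $\Psi\subset\Phi$.
These data define $\mathcal{G}'$. They come from a term of the expansion unless
$P_j+N_j\notin\bZ$ for some $j\in\partial\Phi\setminus\partial\Psi$.
In that case the sum of $\omega_\Psi g$ over $\mathcal{G}'$ vanishes.
In fact, lift to $\mathcal{G}$ the loop on which $w_j$ turns once while $\eta$
and the other $w_k$ stay equal to $1$.
Its endpoint lies in $\mathcal{G}'$. Translation by this point preserves
$\omega_\Psi$ and multiplies $g$ by $e^{2\pi\ii(P_j+N_j)}\neq1$, by (\ref{eq:g}).

We may therefore sum over all closed $\Psi\subset\Phi$.
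Project $\mathcal{G}'$ to $\Gamma_J$. The equations inside different boxes of
$\Phi$ are independent of one another.
By Lemma \ref{lem:closed} and (\ref{eq:n}), the sum of $\omega_\Psi$ over all
$\Psi$ and over the fiber at $p\in\Gamma_J$ is $\prod_Bn_B(p)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The formula}

Substitute Proposition \ref{prop:n} into (\ref{eq:expand}).
Choose a class $\beta_B$ for each bounded box $B$, and put
$e=\sum_Be_{B,\beta_B}$.
By (\ref{eq:NP}), (\ref{eq:chi}), and (\ref{eq:g}),
\[
g\prod_B\chi_{B,\beta_B}
=\prod_{j\ \mathrm{end}}v_j^{z_j[E+e]}
\prod_{j\ \mathrm{side}}z_j^{-\gamma_j-v_j[E+e]},
\]
where $j$ runs over $H_l\cap\partial\Phi$.
The monomials in (\ref{eq:Gamma}) are multiplicatively independent.
So the sum of this character over $\Gamma_J$ is $|\Gamma_J|$ if all the displayed
exponents are integers, and it is $0$ otherwise.

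At every $j\in H$ which is not an end of $\Phi$, the number $z_j[E+e]$ is already
an integer. Also $E+e=-\sum_{k\in H}z_k[E+e]\,\phi^k$.
Hence the character sum is nonzero if and only if
\begin{equation}\label{eq:int}
E+e\ \text{takes integer values}.
\end{equation}

Suppose that (\ref{eq:int}) holds. Then $E$ is integral outside the bounded boxes.
Moreover the denominators of $N$, and hence its support, are bounded
independently of $l$. So for large $l$ the pattern $N$ is admissible, and its
bounded boxes in $H_l$ are its finite boxes in $H$.
Conversely, let $N$ be admissible of weight $\lambda$.
By Lemma \ref{lem:adm} it lies in $\cN_l$ for large $l$, and (\ref{eq:int}) holds
exactly when each $\beta_B$ is the class of minus the slope $\beta$ of $B$.
Since $V_L(\ell,-\beta)=V_L(\ell,\beta)$, we obtain
\begin{equation}\label{eq:almost}
\Theta_l=\sum_{N\ \mathrm{admissible}}\sum_Jb_J\,
\Bigl(|\Gamma_J|\prod_{B}\prod_{a\in L}\ell_a\Bigr)
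\prod_{B\ \mathrm{bounded}}\frac{V_L(\ell,\beta)}{\det C_L\prod_{a\in L}\ell_a},
\end{equation}
where the product in parentheses runs over all the boxes of $\Phi$.

Consider the $H_l\times H_l$ matrix whose $j$th row is the exponent vector of
$v_j^{-1}$ for $j\in J$, and of $z_j^{-1}$ for $j\notin J$.
The rows outside $\Phi$ vanish in the columns of $\Phi$.
The block of $\Phi$ is a direct sum of Cartan matrices of types $A_{\ell_a-1}$.
So the determinant of the matrix is the expression in parentheses in
(\ref{eq:almost}).

We compute this determinant in another basis.
The functions $\phi^k-\frac{r}{t_bl}\psi^b$, for $k=(b,r)\in H_l$, vanish at the
times $0$ and $l$. They form the basis dual to the forms $-z_j[\,\cdot\,]$
($j\in H_l$), and these forms have determinant $\Delta_l$.
For $j,k\in J$, the form $-v_j[\,\cdot\,]$ takes the value $A_{jk}+O(1/l)$ on the
$k$th function. So the expression in parentheses equals
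\[
\Delta_l\Bigl(\det_{j,k\in J}A_{jk}+O(1/l)\Bigr).
\]
Divide (\ref{eq:almost}) by $\Delta_l$ and let $l\to\infty$.
Lemma \ref{lem:trace} and (\ref{eq:RJ}) give (\ref{eq:main}).

\subsubsection{Integrality}

Finiteness and nonnegativity were proved in Section \ref{sec:box}.
Fix an admissible $N$ and a set $J$. Modify $\Gamma_J$ in two ways: adjoin the
variables of the unbounded boxes with the equations $z_j=1$, and replace
$\eta_a=1$ by $\eta_a=Q_{(a,t_al-1)}$.
Computing in the $\bZ$-basis $\phi^k$, we find that the new group has order
$\det_{j,k\in J}A_{jk}\big/\prod_B\prod_{a\in L}\ell_a$.
Here and below $B$ runs over the bounded boxes, and $\beta$ is the slope of $B$.

Sum $\prod_Bn_B\,\chi_{B,\beta}^{-1}$ over this group.
By the argument that gave (\ref{eq:int}), the result is
\[
\det_{j,k\in J}A_{jk}\,\prod_B\frac{V_L(\ell,\beta)}{\det C_L\prod_{a\in L}\ell_a}.
\]
This rational number is a sum of roots of unity, so it is an integer.
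By (\ref{eq:RJ}), $R^+(\nu,N)$ is an integer.
This completes the proof of Theorem \ref{thm:main}.

\appendix

\section{Proof of Lemma \ref{lem:laurent}}\label{sec:laurent}

We say that $Q_{j^+}$ is {\em produced at time\/} $\tau(j)$.
After the equations up to a given time have been used, we call the last two
variables of each color the {\em front}.
It contains all the variables of $v_j$, for every $j$ of that time with color
in $L$. Put
\[
\Omega=\bigwedge_{k\in\mathrm{front}}\dl Q_k\wedge\bigwedge_{j\ \mathrm{side}}ds_j .
\]
A step of the recursion replaces $Q_{j^-}$ by $(Q_j^2-M_j)/Q_{j^-}$, and the
numerator does not contain $Q_{j^-}$. So $\Omega$ is independent of the time, up
to sign.

For the lower ends $j$, put $q_j=s_j/Q_j^2$. Their equations read
$v_j=1-q_jQ_{j^+}$. By Lemma \ref{lem:zv} (iii), the functions $q_j$, $Q_{j^+}$
and the coordinates (b) and (c) are \'etale coordinates on $X_B$.
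Hence $X_B$ is smooth. The set where all these $Q_{j^+}$ are nonzero is dense and
irreducible, so $X_B$ is irreducible.
Since $\dl v_j\wedge\dl Q_{j^+}=-v_j^{-1}dq_j\wedge dQ_{j^+}$, the form $\Omega$
is regular and nowhere zero on $X_B$.

We argue by induction on time, removing at each step the zeros of the new
variables of colors outside $L$. Fix a prime divisor of the remaining open set,
and work in its local ring. We claim:
\begin{itemize}
\item[(1)] the variables produced so far are regular;
\item[(2)] two of them, $Q_i$ and $Q_k$, cannot both vanish on the divisor if
$k=i^\pm$ or $G_{ik}+G_{ki}>0$.
\end{itemize}
Assume both claims for the variables produced before time $\tau$, and let
$\tau(j)=\tau$.

(1) There is something to prove only if $i=j^-$ lies in $B$ and $Q_i$ vanishes.
By (2), the $Q_{i^\pm}$ and the $Q_k$ with $G_{ki}>0$ are units.
The equations at $i^-$, at $i$, and at these $k$ have already been used.
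Modulo $Q_i$, they give $v_{i^-}\equiv1$, $v_i/z_i\equiv-1$, and $z_k\equiv1$.
So $v_j\equiv1$ by Lemma \ref{lem:zv} (ii), and
$Q_{j^+}=Q_j^2(1-v_j)/Q_i$ is regular.

(2) Suppose that $Q_{j^+}$ vanishes. Then $j$ has color in $L$, and
$Q_j^2=M_j$ on the divisor. By the induction hypothesis both sides are units.
So $v_j$ is a unit and $z_j$ vanishes.
Let $Q_k$ be a variable obtained so far with $G_{j^+k}+G_{kj^+}>0$.
By (\ref{eq:M}), either $Q_k$ divides $M_j$, or it is produced at time $\tau$.
So it suffices to exclude a second zero $Q_{h^+}$ with $\tau(h)=\tau$.

Suppose that there is one. The monomials $v_j$ and $v_h$ in the front are
multiplicatively independent, so we can write $\Omega$ with the factor
$\dl v_j\wedge\dl v_h$. This factor equals
\[
\frac{z_jz_h}{v_jv_h}\,\dl z_j\wedge\dl z_h .
\]
A wedge product of logarithmic forms has at most a simple pole along a divisor.
Hence $\Omega$ vanishes on the divisor, a contradiction.

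Since $X_B$ is smooth, (1) gives the asserted regularity.
The graph in the lemma is therefore closed in $\bA_B$ and irreducible.
It contains the solutions without zeros as a nonempty open subset, so it
equals $\cC_B$. \qed

\section{Proof of Proposition \ref{prop:verlinde}}\label{sec:verlinde}

We linearize the $Q$-system. Linear recurrences for KR characters were studied
in \cite{L2}. The coordinates $(x,D)$ below are suggested by the known relation
to the Toda system \cite{Wi} and by \cite{BFM}. We use none of these results.

Let $\sP\supset\sP^\vee$ be the weight lattice, and put
$T=\mathrm{Hom}(\sP,\bC^\times)$ and $T'=\mathrm{Hom}(\sP^\vee,\bC^\times)$.
We also write $x$ for the image of $x\in T$ in $T'$.
Let $X$ be the variety $X_B$ for $L=I$ and $\tau_1=0$. Its coordinates are the
$Q_{(a,k)}$ with $k=-1,0,1$.
By Lemma \ref{lem:laurent} and the symmetry $k\mapsto-k$, all the $Q_{(a,k)}$
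($k\in\bZ$) are regular on $X$.
On
\[
\Sigma=\{\,Q_{(a,-1)}=0,\ Q_{(a,0)}=1\ (a\in I)\,\}\cong T/\cW
\]
those with $k\geq0$ restrict to the KR characters.

\medskip
{\em Step 1. For $0\leq r<t_a$ and all large $m$,
\begin{equation}\label{eq:exp}
Q_{(a,t_am+r)}(x)=\sum_\beta c^{a,r}_\beta(x)\,x^{m\beta}.
\end{equation}
The sum is finite, $\varpi_a-\beta$ is a sum of simple coroots, the coefficients
are rational functions, and $c^{a,r}_{\varpi_a}=x_a^rc_a(x)$.}

Let $\mathfrak m$ be the maximal ideal of $\bC[[y]]$.
Say that a sequence in $\bC[[y]]$ has an {\em expansion of order $K$\/} if its
$m$th term is congruent to $\sum_wc_ww^m$ modulo $\mathfrak m^{Km}$ for all
$m\geq1$. Here $c_w\in\bC[[y]]$, and $w$ runs over the monomials in the
$y_b^{t_b}$ whose degree in $y$ is less than $K$.
By Theorem \ref{thm:known} (i),
\[
\log\tQ_{(a,k)}=\log c_a+\sum_{i>k}(i-k)\log(1-v_{(a,i)}),
\]
and $v_{(a,i)}$ is $y_a^i$ times a Laurent monomial in the $\tQ$'s.
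If all the sequences $\tQ_{(a,t_am+r)}$ have expansions of order $K$, then the
$\log(1-v_{(a,t_am+r)})$ have expansions of order $K+1$ without the term $w=1$.
Summing the resulting series, we see that the $\tQ_{(a,t_am+r)}$ have expansions
of order $K+1$. So they have expansions of all orders.

By $\cW$-invariance, $\tQ_{(a,t_am+r)}$ is a polynomial of degree at most
$K_0(m+1)$ for some $K_0$. Take $K>K_0$, and apply $\prod_w(\sigma-w)$, where
$\sigma$ is the shift $m\mapsto m+1$.
The result is a polynomial of degree at most $K_0m+O(1)$ which lies in
$\mathfrak m^{Km}$. It vanishes for large $m$.
This gives (\ref{eq:exp}), and the coefficient of $w=1$ is the limit $c_a$.

\medskip
{\em Step 2. The coordinates $(x,D)$.}
For $D\in T'$ and $m\in\bZ$, put
\[
Q_{(a,t_am+r)}(x,D)=\sum_\beta c^{a,r}_\beta(x)\,x^{m\beta}D^\beta .
\]
The sequences $x^{m\beta}$ are linearly independent over $\bC(T)$.
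So these elements of $\bK=\bC(T\times T')$ are $\cW$-invariant and satisfy the
$Q$-system. The exponents $\beta$ for color $a$ have the same convex hull as
$\cW\varpi_a$, and the term $\beta=\varpi_a$ of $Q_{(a,k)}(x,D)$ is
\begin{equation}\label{eq:top}
c_a(x)\,x_a^k\,D^{\varpi_a}.
\end{equation}
We obtain a rational map $T\times T'\dashrightarrow X$.
By the backward recursion, it sends $(x,1)$ to the point $x$ of $\Sigma$.

Write the pull-back of $\Omega$ as $\varphi\,\Omega'$, where
$\Omega'=\bigwedge_a\dl D^{\varpi_a}\wedge\dl x_a$.
The unit time shift acts by $D\mapsto xD$ and preserves $\varphi^2$.
So $\varphi$ is independent of $D$.
Letting $D$ tend to infinity so that the terms (\ref{eq:top}) dominate, we get
\begin{equation}\label{eq:vol}
\Omega=\pm\Omega'.
\end{equation}
In particular $\bK$ is a finite extension of $\bC(X)$.

Fix a sign, and let $\iota$ be an embedding of $\bK$ in its algebraic closure
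such that $\iota(Q_{(a,k)})=Q_{(a,\pm k)}$ for all $(a,k)$.
By the uniqueness of exponential sums, $\iota(x^\beta)=x^{\pm\beta'}$ for an
automorphism $\beta\mapsto\beta'$ of $\sP^\vee$ which preserves the convex hull
of each $\cW\varpi_a$.
It sends the vertex $\sum_a\varpi_a$ of their Minkowski sum to another vertex,
and a vertex determines its summands. So this automorphism lies in $\cW$.
After composing $\iota$ with an element of $\cW$, we may assume $\beta'=\beta$.
Then (\ref{eq:top}) gives $\iota(x_a)=x_a^{\pm1}$ and
$\iota(c_aD^{\varpi_a})=c_aD^{\varpi_a}$.

For the sign $+$, this proves $\bC(X)=\bK^\cW$.
For the sign $-$, we use Theorem \ref{thm:known} (ii) and
$\sum_{\alpha>0}(\alpha|\beta)\alpha=h^\vee\beta$, where $h^\vee$ is the dual
Coxeter number. They give
$c_a(x)/c_a(x^{-1})=(\epsilon x^{h^\vee})^{\varpi_a}$, where $\epsilon\in T'$ is
defined by $\epsilon^\beta=(-1)^{(2\rho|\beta)}$ and $\rho=\sum_a\Lambda_a$.
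Hence $Q_{(a,-k)}(x,D)=Q_{(a,k)}(x^{-1},\epsilon x^{h^\vee}D)$.
We put $D=x^\ell$ and obtain, for any character $\zeta$ of $\sP^\vee/\sQ^\vee$,
\begin{equation}\label{eq:reflect}
Q_{(a,t_a\ell-k)}(x)=\zeta(\varpi_a)\,
Q_{(a,k)}(x^{-1},\zeta^{-1}\epsilon x^{\ell+h^\vee})\qquad(k=-1,0,1).
\end{equation}

\medskip
{\em Step 3. Regularity along $\Sigma$.}
By the Vandermonde determinant, each term $c^{a,0}_\beta x^{m\beta}D^\beta$ is a
linear combination of finitely many $Q_{(a,t_a(m+i))}$, with coefficients in
$\bC(T)$ independent of $m$.
So a valuation of $\bK$ which is nonnegative on $\bC[X]$ is bounded below on these
terms for $m\in\bZ$.
Applying this to the discrete valuations over the prime divisors of $X$, we see
that they vanish on the $x_a$.
Hence $\bC[T]^\cW\subset\bC[X]$.

The resulting morphism $X\to T/\cW$ is the identity on $\Sigma$, so it is a
submersion along $\Sigma$.
The variety $\tilde X=X\times_{T/\cW}T$ has function field $\bK$.
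Near each point of the section $\tilde\Sigma\cong T$ over $\Sigma$, it is
analytically the product of an open subset of $T$ and a ball.

The same linear combinations show that the $D^\beta$ with $\beta\in\cW\varpi_a$
are regular over a dense open subset of $T$.
Their product over an orbit is $1$, so all the $D^\beta$ are invertible there.
Thus, near a point of $\tilde\Sigma$, each $D^\beta$ is a unit times a
meromorphic function of $x$. Since $D=1$ generically on $\tilde\Sigma$, the second
factor is also a unit. Therefore $D$ is holomorphic near $\tilde\Sigma$, and it
equals $1$ on $\tilde\Sigma$.

If $x_0\in T$ is regular, then $\tilde X\to X$ is \'etale at $x_0\in\tilde\Sigma$.
By (\ref{eq:vol}), $(x,D)$ are local coordinates there.
So the $Q_{(a,k)}(x,D)$ are holomorphic near $(x_0,1)$.

\medskip
{\em Step 4. Conclusion.}
Let $Z\subset T/\cW$ be the scheme in the proposition, and let $\tilde Z$ be its
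inverse image in $T$. Consider the morphism
\[
T\to\tilde X,\qquad
x\mapsto\Bigl(\bigl(\zeta(\varpi_a)^{-1}Q_{(a,t_a\ell-k)}(x)\bigr)_{a,\,k=-1,0,1},
\ x^{-1}\Bigr),
\]
which is defined near $\tilde Z$. It maps $\tilde Z$ into $\tilde\Sigma$.
By (\ref{eq:reflect}), it pulls $D$ back to $\zeta^{-1}\epsilon x^{\ell+h^\vee}$.
By Step 3, $\tilde Z$ is therefore a closed subscheme of the reduced finite scheme
\begin{equation}\label{eq:torsion}
\{\,x\in T\mid\epsilon x^{\ell+h^\vee}=\zeta\ \text{in}\ T'\,\}.
\end{equation}
The map $T\to T/\cW$ is finite and flat, and its fiber through a nonregular point
is nonreduced. So $Z$ is reduced, and $\tilde Z$ consists of regular points.
Conversely, every regular point of (\ref{eq:torsion}) lies in $\tilde Z$, by
(\ref{eq:reflect}) and the last assertion of Step 3.

The characters $\epsilon$ and $\zeta$ are trivial on $\sQ^\vee$.
Modulo $\cW$, the regular $x$ for which $x^{\ell+h^\vee}$ is trivial on $\sQ^\vee$
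are the alcove points
\[
x=\exp\Bigl(2\pi\ii\,\frac{\mu+\rho}{\ell+h^\vee}\Bigr),\qquad\mu\in\sP_\ell .
\]
For such a point, (\ref{eq:torsion}) says that
$\zeta(\beta)=e^{2\pi\ii\langle\mu,\beta\rangle}$ for all $\beta\in\sP^\vee$. \qed

\end{document}
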